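\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Det}{\mathcal{D}\mathrm{et}\,}
\newcommand{\cc}{\operatorname{curl}\operatorname{curl}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Very weak solutions by a fixed point argument]{A fixed point construction of very weak solutions to the planar Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cao and Sz\'ekelyhidi that very weak solutions of class $C^{1,\beta}$, $\beta<1/5$, to the planar Monge--Amp\`ere equation are dense among continuous functions. The solution is an explicit lacunary series depending on one scalar function, which is found by Schauder's fixed point theorem. This replaces the Nash--Kuiper iteration. With one more term in the amplitudes, the same argument gives the exponent $1/3$ of Cao, Hirsch and Inauen.
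\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Monge--Amp\`ere equation on a bounded open set $\Omega\subset\R^2$, in the very weak form introduced by Iwaniec \cite{Iw}. For a symmetric $2\times2$ matrix field $P$ put $\cc P=\partial_{22}P_{11}-2\partial_{12}P_{12}+\partial_{11}P_{22}$. A function $v\in W^{1,2}_{loc}(\Omega)$ is a \emph{very weak solution} with right hand side $f$ if
\begin{equation}\label{e:MA}
\Det\nabla^2v:=-\tfrac12\cc(\nabla v\otimes\nabla v)=f\quad\text{in }\mathcal D'(\Omega).
\end{equation}
For smooth $v$ the left hand side equals $\det\nabla^2v$.

Lewicka and Pakzad \cite{LP} showed that $C^{1,\beta}$ solutions of \eqref{e:MA} are uniformly dense when $\beta<1/7$. They adapted the Nash--Kuiper construction \cite{Na,Ku} in its quantitative form \cite{CDS}. Cao and Sz\'ekelyhidi \cite{CS}, motivated by \cite{DIS}, reached $\beta<1/5$ by diagonalising the deficit. Cao, Hirsch and Inauen \cite{CHI} then obtained $\beta<1/3$, which is still the best known range; see the account in \cite{IL}. Our aim is a simpler proof of the main result of \cite{CS}.

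\begin{theorem}\label{t:main}
Let $\Omega\subset\R^2$ be bounded and open, let $f\in L^p(\Omega)$ with $p\geq\frac54$, and let $0<\beta<\frac15$. For every $v^\flat\in C^0(\bar\Omega)$ and $\eps>0$ there is a solution $v\in C^{1,\beta}(\bar\Omega)$ of \eqref{e:MA} with $\sup_\Omega|v-v^\flat|\leq\eps$.
\end{theorem}

In \cite{CS} it is also assumed that $p>\frac54$ and that $\Omega$ is simply connected with $C^{1,1}$ boundary. These assumptions will not be needed.

The proofs just mentioned, and their later variants such as \cite{Le,DM,CHIL}, iterate a \emph{stage}: an approximate solution is mollified, its deficit is decomposed, and corrugations are added to reduce the deficit. Here we choose all the corrugations at once. Given a scalar function $u\in C^{2\beta}$, with mollifications $u_q$ at geometrically decreasing scales, we set
\[
v=v^\flat+\sum_{q\geq1}\frac{2a_q}{\lambda_q}\sin(\lambda_q x\cdot\nu_q),\qquad a_q^2=c_q+u_q-u_{q-2}.
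\]
The $c_q$ are constants, the frequencies $\lambda_q$ grow geometrically, and the directions $\nu_q$ alternate between $e_1$ and $e_2$. The $q$-th wave contributes $a_q^2\,\nu_q\otimes\nu_q$ to $\frac12\nabla v\otimes\nabla v$, and these contributions telescope to $u\,\Id$ plus a constant. For smooth $v^\flat$ this gives
\[
\Det\nabla^2v=\det\nabla^2v^\flat-\Delta u-\cc E(u).
\]
The point is that the error $E(u)$ is small in $C^{2\beta}$, \emph{the same space in which $u$ lies}. Hence \eqref{e:MA} becomes a fixed point problem for $u$ with no loss of derivatives. There are no subsolutions, initial approximations, commutator estimates or inductive hypotheses, and the only condition on the exponents is $5\beta<1$. In exchange we use Schauder's fixed point theorem, so the function $u$ is not explicit.

The proof of Theorem \ref{t:main} is complete at the end of Section \ref{s:prop}. In Section \ref{s:third} we add one term to $a_q^2$ and obtain the following statement, which contains the main theorem of \cite{CHI} (the case $p\geq\frac32$).

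\begin{theorem}\label{t:third}
The conclusion of Theorem \ref{t:main} holds whenever $0<\beta<\frac13$ and $p\geq\frac1{1-\beta}$.
\end{theorem}

Several ingredients come from earlier work, although we prove them here. The corrugation is that of \cite{LP}, and the identity in Lemma \ref{l:corr} is Lewicka's \cite[Lemma 2.1]{Le}. Proposition \ref{p:diag} is a periodic version of the diagonalisation in \cite{CS}. Absorbing errors into the amplitudes goes back to K\"all\'en \cite{Ka}; for \eqref{e:MA} it is done in \cite{CHI} by a finite Picard iteration inside each stage. The cancellation used in Section \ref{s:third}, where a corrugation removes a rank-one error of its predecessor, is also from \cite{CHI}. A scalar error combined with waves in two fixed directions appears for the SQG equation in \cite{CKL}. Finally, G\"unther \cite{Gu} replaced Nash's iteration for \emph{smooth} embeddings by a fixed point argument, through a different mechanism. What we have not seen elsewhere is the parametrisation of the whole series by $u$, and the resulting reduction to a single fixed point.

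\section{Preliminaries}\label{s:prelim}

Fix an integer $L$ with $\bar\Omega\subset(-\pi L,\pi L)^2$. From now on functions are defined on the torus $\T=\R^2/(2\pi L\mathbb Z)^2$ and are identified with periodic functions on $\R^2$. For integers $k\geq0$ and for $0<\gamma<1$ we write
\[
\|h\|_0=\sup|h|,\quad [h]_k=\|\nabla^kh\|_0,\quad [h]_\gamma=\sup_{x\neq y}\frac{|h(x)-h(y)|}{|x-y|^\gamma},\quad \|h\|_\gamma=\|h\|_0+[h]_\gamma .
\]
If $\varphi_l$ is a standard mollifier supported in the ball of radius $l$, then
\begin{equation}\label{e:moll}
\|h-h*\varphi_l\|_0\leq l^\gamma[h]_\gamma,\qquad [h*\varphi_l]_k\leq C(k)\,l^{\gamma-k}[h]_\gamma\quad(k\geq1).
\end{equation}
For $h$ of mean zero, let $\Delta^{-1}h$ be the periodic solution of $\Delta\psi=h$ with mean zero. We use three classical facts; see \cite[Chapters 4, 7, 9 and Theorem 11.1]{GT}.
\begin{itemize}
\item[(A)] $\|\nabla^2\Delta^{-1}h\|_\gamma\leq C(\gamma,L)\|h\|_\gamma$ for $0<\gamma<1$.
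\item[(B)] If $h\in L^s(\T)$ and $1<s<2$, then $\Delta^{-1}h\in W^{2,s}(\T)\subset C^{2-2/s}(\T)$.
\item[(C)] A continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.
\end{itemize}

The first lemma is the usual estimate for series of Weierstrass type.

\begin{lemma}\label{l:lac}
Let $0<\gamma<1$, $\lambda_1\geq1$ and $\lambda_{q+1}\geq2\lambda_q$. If $[F_q]_j\leq N\lambda_q^{j-\gamma}$ for $j=0,1$ and all $q\geq1$, then $F=\sum_qF_q$ converges uniformly and $\|F\|_\gamma\leq C(\gamma)N$.
\end{lemma}

\begin{proof}
We have $\sum_q\|F_q\|_0\leq C(\gamma)N$. For $r=|x-y|>0$, summing two geometric series gives
\[
|F(x)-F(y)|\leq N\sum_{\lambda_q\leq1/r}r\lambda_q^{1-\gamma}+2N\sum_{\lambda_q>1/r}\lambda_q^{-\gamma}\leq C(\gamma)Nr^\gamma.\qedhere
\]
\end{proof}

For continuous symmetric matrix fields we write $P\simeq Q$ if $\cc(P-Q)=0$ in the sense of distributions. This relation is preserved by uniform limits. Constant matrices and symmetric gradients $\sym\nabla w$, in particular Hessians, are $\simeq0$.

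\begin{lemma}\label{l:corr}
Let $v,a$ be smooth, $\nu\in\{e_1,e_2\}$ and $\lambda\in\mathbb N$. Put $t=\lambda x\cdot\nu$, $b=a^2$ and $W=\frac{2a}{\lambda}\sin t$. Then
\[
\tfrac12\nabla(v+W)\otimes\nabla(v+W)\simeq\tfrac12\nabla v\otimes\nabla v+b\,\nu\otimes\nu+S-W\nabla^2v,
\]
where
\begin{equation}\label{e:S}
S=\frac{\cos2t}{4\lambda^2}\nabla^2b+\frac{2\sin^2t}{\lambda^2}\nabla a\otimes\nabla a .
\end{equation}
\end{lemma}

\begin{proof}
The mixed term is $\sym(\nabla v\otimes\nabla W)=\sym\nabla(W\nabla v)-W\nabla^2v\simeq-W\nabla^2v$. For the quadratic term, add the identities
\begin{align*}
\tfrac12\nabla W\otimes\nabla W&=b(1+\cos2t)\,\nu\otimes\nu+\frac{\sin2t}{\lambda}\sym(\nu\otimes\nabla b)+\frac{2\sin^2t}{\lambda^2}\nabla a\otimes\nabla a,\\
0\simeq\nabla^2\Big(\frac{b\cos2t}{4\lambda^2}\Big)&=-b\cos2t\;\nu\otimes\nu-\frac{\sin2t}{\lambda}\sym(\nu\otimes\nabla b)+\frac{\cos2t}{4\lambda^2}\nabla^2b.\qedhere
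\end{align*}
\end{proof}

\section{Diagonalisation}\label{s:diag}

Modulo the kernel of $\cc$, every H\"older continuous symmetric matrix field is a scalar multiple of the identity.

\begin{proposition}\label{p:diag}
There is a linear operator $T$, from H\"older continuous symmetric matrix fields on $\T$ to scalar functions, such that
\[
P\simeq(TP)\,\Id\qquad\text{and}\qquad\|TP\|_\gamma\leq C_\gamma\|P\|_\gamma\quad(0<\gamma<1).
\]
\end{proposition}

\begin{proof}
Let $\bar P$ be the mean of $P$, and set $TP=\cc\Delta^{-1}(P-\bar P)$, where $\Delta^{-1}$ acts on each entry. Then $\cc\big((TP)\,\Id\big)=\Delta TP=\cc P$. The estimate is (A).
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Throughout, $\alpha=2\beta$.

\smallskip
\textbf{Step 1. Reduction to the torus.}
Trigonometric polynomials are dense in $C^0(\bar\Omega)$ by the Stone--Weierstrass theorem, so we may assume $v^\flat\in C^\infty(\T)$. Extend $f$ to the rest of $\T$ by the constant that makes its mean zero. As $p\geq s:=\frac1{1-\beta}$ and $2-\frac2s=\alpha$, fact (B) gives $g:=-\Delta^{-1}f\in C^\alpha(\T)$. Since $-\cc(g\,\Id)=f$, it suffices to find $v\in C^{1,\beta}(\T)$ with
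\begin{equation}\label{e:goal}
\tfrac12\nabla v\otimes\nabla v\simeq g\,\Id,\qquad\|v-v^\flat\|_0\leq\eps.
\end{equation}

\textbf{Step 2. A family of approximate solutions.}
For $M\geq1$ let
\[
B_M=\{u\in C^\alpha(\T):\|u\|_\alpha\leq M\},
\]
equipped with the \emph{uniform} topology. By the Arzel\`a--Ascoli theorem it is a compact convex subset of $C^0(\T)$. The next proposition is proved in Section \ref{s:prop}.

\begin{proposition}\label{p:family}
Let $0<\beta<\frac15$, $v^\flat\in C^\infty(\T)$, $M\geq1$ and $\eta>0$. To each $u\in B_M$ one can assign a function $v=v(u)\in C^{1,\beta}(\T)$ and a symmetric matrix field $E(u)$ such that
\begin{gather}
\tfrac12\nabla v\otimes\nabla v\simeq\tfrac12\nabla v^\flat\otimes\nabla v^\flat+u\,\Id+E(u),\label{e:family}\\
\|v-v^\flat\|_0\leq\eta,\qquad\|E(u)\|_\alpha\leq\eta,\label{e:small}
\end{gather}
and such that $E$ is continuous from $B_M$ to $C^0$.
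\end{proposition}

\textbf{Step 3. Fixed point and conclusion.}
Put $g^\flat=g-T(\frac12\nabla v^\flat\otimes\nabla v^\flat)$. Apply Proposition \ref{p:family} with $M=\|g^\flat\|_\alpha+1$ and $\eta=\min\{\eps,1/C_\alpha\}$, where $C_\alpha$ is the constant of Proposition \ref{p:diag}. Then
\[
\Phi(u)=g^\flat-TE(u)
\]
maps $B_M$ into itself. Suppose $u^{(n)}\to u$ in $B_M$. The fields $P_n=E(u^{(n)})-E(u)$ tend to zero uniformly, and $[P_n]_\beta^2\leq2\|P_n\|_0[P_n]_\alpha\leq4\eta\|P_n\|_0$. Hence $\|TP_n\|_0\leq C_\beta\|P_n\|_\beta\to0$, so $\Phi$ is continuous.

By (C) there is $u\in B_M$ with $u=\Phi(u)$. For $v=v(u)$, relation \eqref{e:family} and Proposition \ref{p:diag} give
\[
\tfrac12\nabla v\otimes\nabla v\simeq\Big(T\big(\tfrac12\nabla v^\flat\otimes\nabla v^\flat\big)+u+TE(u)\Big)\Id=g\,\Id.
\]
Together with \eqref{e:small} this is \eqref{e:goal}.\qed

\section{Proof of Proposition \ref{p:family}}\label{s:prop}

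Let $K\geq2$ be an integer, to be fixed at the end. Since $5\beta<1$, there is an integer $\sigma$ with
\begin{equation}\label{e:sigma}
\sigma^{1-5\beta}\geq K^2 .
\end{equation}
For $q\in\mathbb Z$ set
\[
\mu_q=\sigma^q,\qquad\lambda_q=K\mu_q,\qquad\nu_q=e_1\ \text{ for $q$ odd},\qquad\nu_q=e_2\ \text{ for $q$ even}.
\]
Constants $C$ depend only on $\beta$, $M$ and $v^\flat$, and never on $K$, $\sigma$, $q$ or $u$.

\smallskip
\textbf{Step 1. The series.}
Given $u\in B_M$, let $u_q=u*\varphi_{1/\mu_q}$ for $q\geq1$, and let $u_0=u_{-1}=0$. Then $\|u-u_q\|_0\leq M\mu_q^{-\alpha}$ for all $q\geq-1$. For $q\geq1$ this is \eqref{e:moll}, and for $q\leq0$ it holds because $\mu_q\leq1$. Using \eqref{e:moll} also for the derivatives, we get for $q\geq1$
\begin{equation}\label{e:diff}
\|u_q-u_{q-2}\|_0\leq2M\mu_{q-2}^{-\alpha},\qquad[u_q-u_{q-2}]_k\leq C\mu_q^{k-\alpha}\quad(k=1,2,3).
\end{equation}
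For $q\geq1$ define
\begin{equation}\label{e:b}
b_q=4M\mu_{q-2}^{-\alpha}+u_q-u_{q-2}.
\end{equation}
By \eqref{e:diff} we have $2M\mu_{q-2}^{-\alpha}\leq b_q\leq6M\mu_{q-2}^{-\alpha}$. So we may define the smooth functions
\[
a_q=\sqrt{b_q},\qquad W_q=\frac{2a_q}{\lambda_q}\sin(\lambda_qx\cdot\nu_q),\qquad v_0=v^\flat,\qquad v_q=v_{q-1}+W_q .
\]
Let $S_q$ be the field \eqref{e:S} associated with $W_q$, and let $E_q=S_q-W_q\nabla^2v_{q-1}$. Apply Lemma \ref{l:corr} for $q=1,\dots,2n$ and add the results. The constants in \eqref{e:b} are $\simeq0$, and the differences $u_q-u_{q-2}$ telescope along odd and along even $q$. Therefore
\begin{equation}\label{e:sum}
\tfrac12\nabla v_{2n}\otimes\nabla v_{2n}\simeq\tfrac12\nabla v^\flat\otimes\nabla v^\flat+u_{2n-1}\,e_1\otimes e_1+u_{2n}\,e_2\otimes e_2+\sum_{q=1}^{2n}E_q .
\end{equation}

\textbf{Step 2. Estimates.}
We claim that
\begin{equation}\label{e:a}
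\|a_q\|_0\leq C\sigma^{2\beta}\mu_q^{-\beta},\qquad[a_q]_k\leq C\mu_q^{k-\beta}\ \ (k=1,2,3),\qquad[b_q]_k\leq C\mu_q^{k-\alpha}\ \ (k=2,3).
\end{equation}
The first and third bounds follow from \eqref{e:diff} and \eqref{e:b}. For the second, note that a derivative of $a_q$ of order $k\geq1$ is a linear combination of terms
\begin{equation}\label{e:chain}
b_q^{1/2-m}\,\partial^{k_1}b_q\cdots\partial^{k_m}b_q,\qquad m\geq1,\quad k_i\geq1,\quad k_1+\dots+k_m=k,
\end{equation}
where $\partial^{k_i}$ denotes a derivative of order $k_i$. By \eqref{e:diff} and $b_q\geq\mu_q^{-\alpha}$, each term is bounded by $C\mu_q^{m\alpha-\beta}\mu_q^{k-m\alpha}=C\mu_q^{k-\beta}$.

Since $\mu_q\leq\lambda_q$, the product rule and \eqref{e:a} give
\begin{align}
[W_q]_k&\leq C\sigma^{2\beta}\mu_q^{-\beta}\lambda_q^{k-1}&&(k=0,1,2,3),\label{e:W}\\
[S_q]_j&\leq C\lambda_q^{j-2}\mu_q^{2-\alpha}=CK^{-2}\mu_q^{-\alpha}\lambda_q^j&&(j=0,1).\label{e:Sest}
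\end{align}
For $k=2,3$ the right hand side of \eqref{e:W} grows geometrically in $q$, with ratio at least $2^{1-\beta}$. Summing, and absorbing $v^\flat$ into the constant, we find
\begin{equation}\label{e:v}
[v_q]_k\leq C\sigma^{2\beta}\mu_q^{-\beta}\lambda_q^{k-1}\qquad(k=2,3,\ q\geq0).
\end{equation}
From \eqref{e:W} and \eqref{e:v} we obtain, for $j=0,1$,
\begin{equation}\label{e:cross}
[W_q\nabla^2v_{q-1}]_j\leq C\sigma^{4\beta}\mu_q^{-\beta}\mu_{q-1}^{-\beta}\,\frac{\lambda_{q-1}}{\lambda_q}\,\lambda_q^j=C\sigma^{5\beta-1}\mu_q^{-\alpha}\lambda_q^j .
\end{equation}
Finally \eqref{e:sigma}, \eqref{e:Sest} and \eqref{e:cross} yield, as $\alpha<1$,
\begin{equation}\label{e:E}
[E_q]_j\leq CK^{-2}\mu_q^{-\alpha}\lambda_q^j\leq CK^{-1}\lambda_q^{j-\alpha}\qquad(j=0,1).
\end{equation}

\textbf{Step 3. Conclusion.}
Set $v=v^\flat+\sum_{q\geq1}W_q$ and $E(u)=\sum_{q\geq1}E_q$. By \eqref{e:W},
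\[
\|v-v^\flat\|_0\leq CK^{-1}\sigma^{2\beta}\sum_{q\geq1}\mu_q^{-1-\beta}\leq CK^{-1}\sigma^{\beta-1}\leq CK^{-1}.
\]
Again by \eqref{e:W}, Lemma \ref{l:lac} applies to $F_q=\nabla W_q$ with $\gamma=\beta$ and $N=C\sigma^{2\beta}K^\beta$. Thus $v_q\to v$ in $C^1$ and $v\in C^{1,\beta}(\T)$. By \eqref{e:E}, the same lemma with $\gamma=\alpha$ gives $\|E(u)\|_\alpha\leq CK^{-1}$. Choosing $K$ large we obtain \eqref{e:small}, and letting $n\to\infty$ in \eqref{e:sum} we obtain \eqref{e:family}.

For fixed $q$ the map $u\mapsto b_q$ is continuous from $B_M$ to $C^2$, and $b_q\geq\mu_q^{-\alpha}$. Hence $a_q$, $W_q$ and $v_q$ depend continuously on $u$ in $C^2$, and $E_q$ does so in $C^0$. By \eqref{e:E} the series $\sum_qE_q$ converges uniformly in $u\in B_M$. So $E$ is continuous.\qed

\section{Proof of Theorem \ref{t:third}}\label{s:third}

Apart from Proposition \ref{p:family}, Section \ref{s:proof} uses only $0<\beta<\frac12$ and $p\geq\frac1{1-\beta}$. It therefore suffices to prove that proposition for $\beta<\frac13$.

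The restriction $\beta<\frac15$ came only from \eqref{e:cross}. The largest part of the term estimated there is a multiple of $\nu_{q-1}\otimes\nu_{q-1}=\nu_{q+1}\otimes\nu_{q+1}$, so the next corrugation can cancel it. We keep the notation of Section \ref{s:prop}, but replace \eqref{e:sigma} by $\sigma^{1-3\beta}\geq K^2$, and \eqref{e:b} by the recursive definition
\[
b_q=4M\mu_{q-2}^{-\alpha}+u_q-u_{q-2}-r_q,\qquad r_1=r_2=0,\qquad r_q=\lambda_{q-2}^2W_{q-1}W_{q-2}\quad(q\geq3).
\]

\textbf{Step 1. The amplitudes.}
We show by induction that, for large $K$,
\begin{equation}\label{e:r}
[r_q]_k\leq\mu_{q-2}^{-\alpha}\lambda_{q-1}^k\qquad(k=0,1,2,3).
\end{equation}
Suppose \eqref{e:r} holds for some $q$. Then $\sigma^{4\beta}\mu_q^{-\alpha}\leq b_q\leq7M\sigma^{4\beta}\mu_q^{-\alpha}$, so $a_q$ is well defined. Since $\lambda_{q-1}\leq\sigma^{-3\beta}\mu_q$, we also have $[r_q]_k\leq\sigma^{(4-3k)\beta}\mu_q^{k-\alpha}$. With \eqref{e:diff} this gives
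\[
[b_q]_1\leq C\sigma^\beta\mu_q^{1-\alpha},\qquad[b_q]_k\leq C\mu_q^{k-\alpha}\quad(k=2,3).
\]
Each term \eqref{e:chain} is then bounded by $C\sigma^{4\beta(1/2-m)+m\beta}\mu_q^{k-\beta}\leq C\mu_q^{k-\beta}$. Thus \eqref{e:r} implies \eqref{e:a}, and hence \eqref{e:W} and \eqref{e:Sest}, for the same $q$ and with constants independent of $q$.

Now \eqref{e:r} is trivial for $q=1,2$. If it holds for all indices smaller than $q\geq3$, then \eqref{e:W} gives
\[
[r_q]_k\leq C\sigma^{4\beta}\mu_{q-1}^{-\beta}\mu_{q-2}^{-\beta}\,\frac{\lambda_{q-2}}{\lambda_{q-1}}\,\lambda_{q-1}^k=C\sigma^{3\beta-1}\mu_{q-2}^{-\alpha}\lambda_{q-1}^k\leq CK^{-2}\mu_{q-2}^{-\alpha}\lambda_{q-1}^k .
\]
This closes the induction once $K^2\geq C$. So \eqref{e:a} and \eqref{e:W}--\eqref{e:v} hold for all $q$.

\smallskip
\textbf{Step 2. The error.}
Let $H_0=\nabla^2v^\flat$. For $q\geq1$, writing $t_q=\lambda_qx\cdot\nu_q$, let
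\[
H_q=\nabla^2v_q+\lambda_q^2W_q\,\nu_q\otimes\nu_q=\nabla^2v_{q-1}+4\cos t_q\,\sym(\nu_q\otimes\nabla a_q)+\frac{2\sin t_q}{\lambda_q}\nabla^2a_q .
\]
By \eqref{e:a} and \eqref{e:v}, for $j=0,1$ we have
\[
[H_q]_j\leq C(K\sigma^{3\beta-1}+1)\mu_q^{1-\beta}\lambda_q^j\leq C\mu_q^{1-\beta}\lambda_q^j,
\]
and this bound also holds for $q=0$. With \eqref{e:W} it follows that
\[
[W_qH_{q-1}]_j\leq C\sigma^{2\beta}\mu_q^{-\beta}\mu_{q-1}^{1-\beta}\lambda_q^{j-1}=CK^{-1}\sigma^{3\beta-1}\mu_q^{-\alpha}\lambda_q^j .
\]
Hence the new error $E_q:=S_q-W_qH_{q-1}$ satisfies \eqref{e:E}. Moreover
\[
S_q-W_q\nabla^2v_{q-1}=E_q+r_{q+1}\,\nu_{q+1}\otimes\nu_{q+1},
\]
and the last term cancels against the term $-r_{q+1}$ in $b_{q+1}$. So \eqref{e:sum} holds with the additional term $r_{2n+1}\,e_1\otimes e_1$ on the right, which tends to zero uniformly by \eqref{e:r}. By induction on $q$, each $b_q$ still depends continuously on $u$ in $C^2$. Step 3 of Section \ref{s:prop} now applies without change.\qed

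\end{document}
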